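\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\newcommand{\stat}{\overline{\operatorname{stat}}}
\newcommand{\ldinv}{\overline{\operatorname{ldinv}}}
\newcommand{\cPF}{\overline{\operatorname{cPF}}}
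\newcommand{\mm}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\pib}{\pi^\bullet}
\newcommand{\taub}{\tau^\bullet}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\ZZ}{\mathbb Z}

\title{The elliptic Hall algebra and affine Springer fibers via an affine Hecke trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m,n$ be coprime positive integers and let $k\ge1$. Kim and Oh proved that
$\omega_X(e_k[-X^{m,n}Y]\cdot1)$ equals the sum over cyclic parking functions
that Boixeda Alvarez--Hameister--Ma obtained as the Frobenius characteristic of a
homogeneous affine Springer fiber. We give a short proof by evaluating one trace
on the polynomial representation of the affine Hecke algebra in two ways.
No shuffle theorem is used. The only input about the elliptic Hall algebra is
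Negu\c{t}'s explicit formula for the elements $e_k[-MX^{m,n}]$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec: Intro}

The elliptic Hall algebra of Burban and Schiffmann~\cite{BS12} acts on the ring
$\Lambda$ of symmetric functions~\cite{SV13}, and each coprime pair $(m,n)$
singles out a commutative subalgebra $\Lambda(X^{m,n})\cong\Lambda$. The action
of the degree $k$ part of this subalgebra on $1$ is recorded by a single
symmetric function $e_k[-X^{m,n}Y]\cdot1$ in two alphabets $X$ and $Y$.
For $n=1$, Carlsson and Mellit found a combinatorial formula for this function
and related it to affine Springer fibers~\cite{CM25,CM21}.

For general $m,n>0$, Boixeda Alvarez--Hameister--Ma~\cite{BAHM26} computed the
$S_{kn}\times S_k$-character of the equivariant Borel--Moore homology of the
positive part of a homogeneous affine Springer fiber of slope $m/n$. As
normalized by Kim and Oh~\cite{KO26b}, their answer is
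\begin{equation}\label{eq: F}
\mathcal F_{km,kn}[X,Y;q,t]\coloneqq
\sum_{\lambda\vdash kn}m_\lambda[X]
\sum_{\substack{\pib\in\cPF^k_{m,n}(\lambda)\\ \pib\text{ dominant}}}
t^{\area(\pib)}q^{\stat(\pib)}
\frac{\Xi_{\mm^\bullet(\pib)}\!\left[\dfrac{Y}{1-q};q\right]}{[\alpha'(\pib)]_q!}.
\end{equation}
All terms are defined in Section~\ref{Sec: cPF}. Our purpose is to give a simpler
proof of the following theorem of Kim and Oh.

\begin{mainthm}[{\cite[Theorem~A]{KO26b}}]\label{thm: main}
Let $m,n$ be coprime positive integers and let $k\ge1$. Then
\[
\omega_X\!\left(e_k[-X^{m,n}Y]\cdot1\right)=\mathcal F_{km,kn}[X,Y;q,t].
\]
\end{mainthm}

An elementary reduction shows that Theorem~\ref{thm: main} follows from the
identities
\begin{equation}\label{eq: chain formula}
\omega\!\left(h_\beta[(q-1)X^{m,n}]\cdot1\right)=\mathcal C_\beta
\qquad(\beta\models k),
\end{equation}
where $\mathcal C_\beta$ is the generating function for chains of weak cyclic
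parking functions of lengths $\beta_1,\beta_2,\dots$. This is where the
difficulty lies. In~\cite{KO26b}, the chain formula is obtained by
standardization from its strict version~\cite[Corollary~5.14]{KO26a}. That result
rests in turn on Mellit's compositional rational shuffle theorem~\cite{Mel21}, a
determinantal reformulation of it, and a rational analogue of the
Shareshian--Wachs involution.

We use none of these results. Instead, we show that both sides
of~\eqref{eq: chain formula} equal
\begin{equation}\label{eq: the trace}
q^{C_k}\tr\!\left(\Omega[XZ]\,\rho^{-kn}\,\epsilon_\beta\,\Pi\right),
\end{equation}
a trace on Laurent polynomials in $z_1,\dots,z_{km}$. Here $C_k$ is a constant,
$\rho$ is the rotation in the affine Hecke algebra, $\epsilon_\beta$ is an
antisymmetrizer, and $\Pi$ is a projection onto polynomials, weighted by
$t^{\deg}$. In the standard basis, the diagonal entries are the chains. On the
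other hand, $\Pi$ has a product kernel, and this gives a Newton-type recursion
that identifies the trace with the left side of~\eqref{eq: chain formula}.
Apart from the relations of the affine Hecke algebra and basic facts on symmetric
functions, we quote only Negu\c{t}'s formula (Theorem~\ref{thm: Negut}). It makes
the left side explicit and involves no parking functions. The further monomial
expansion in~\cite[Theorem~B]{KO26b} is not treated here.

The closest antecedent of our method is the proof of the shuffle theorem under
any line by Blasiak--Haiman--Morse--Pun--Seelinger~\cite{BHMPS23}. Our basis
consists of their nonsymmetric Hall--Littlewood polynomials, up to scalars.
Lemmas~\ref{lem: winding} and~\ref{lem: Cauchy} are forms of their winding and
Cauchy identities, and they also obtain Negu\c{t}'s kernel by shifting variables
in the Cauchy kernel. The jump operators are modeled on the $q$-Fock
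space~\cite{KMS95} and Lam's ribbon Schur operators~\cite{Lam08}, and the bead
configurations encode the invariant sets of~\cite{GMV17}. Closed affine braids
are related to the elliptic Hall algebra in~\cite{MS17,GN22,GL23}, and commuting
shuffle elements are realized as lattice partition functions in~\cite{GZJ21}.
The reduction to chains follows~\cite[Section~5]{KO26b}
and~\cite[Lemma~3.2]{KO26a}. We prove all the facts of this kind that we need.
What appears to be new is the use of the trace~\eqref{eq: the trace} and the
recursion in Proposition~\ref{prop: recursion}.

Section~\ref{Sec: Pre} states Negu\c{t}'s formula and constructs the standard
basis. Section~\ref{Sec: cPF} defines the terms of~\eqref{eq: F} and carries out
the reduction to chains. Section~\ref{Sec: trace} evaluates the trace
algebraically. Section~\ref{Sec: proof} evaluates it combinatorially and proves
Theorem~\ref{thm: main}.

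\section{Preliminaries}\label{Sec: Pre}

Put $[r]=\{1,\dots,r\}$, $[r]_q=1+q+\dots+q^{r-1}$ and
$[r]_q!=[1]_q\cdots[r]_q$. We write $\chi(P)\in\{0,1\}$ for the truth value of a
statement $P$. For a composition $\beta\models k$, let
$\Set(\beta)\subseteq[k-1]$ be its set of proper partial sums, and let
$\Set(\beta)^c=[k-1]\setminus\Set(\beta)$. The coprime positive integers $m,n$
are fixed throughout.

\subsection{Symmetric functions and the elliptic Hall algebra}

We use plethystic notation, with $M=(1-q)(1-t)$ and $\Omega=\sum_{r\ge0}h_r$,
and we extend scalars from $\mathbb Q(q,t)$ to $\mathbb Q(q)((t))$. The elliptic
Hall algebra acts on $\Lambda$ as in~\cite[Proposition~3.3.1]{BHMPS23}, which is
also the convention of~\cite{KO26b}.

Let $Z=z_1+\dots+z_d$ and $\bar Z=z_1^{-1}+\dots+z_d^{-1}$. Series in $z$ are
expanded in powers of $t$, with coefficients expanded in the ratios $z_j/z_i$ for
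$i<j$. We write $\CT$ for the constant term. In each constant term below, a given
power of $t$ receives only finitely many contributions, so the variables may be
eliminated in any order. A homogeneous series $\kappa(z_1,\dots,z_d)$ defines an
operator on $\Lambda$ by
\[
\sD(\kappa)\,g=\CT\left(\kappa(z)\,\Omega[XZ]\,g[X-M\bar Z]\right).
\]
Substituting one such formula into another gives, for disjoint lists of
variables $z'$ and $z''$,
\begin{equation}\label{eq: D product}
\sD(\kappa')\,\sD(\kappa'')
=\sD\!\left(\kappa'(z')\,\kappa''(z'')\,\Omega[-M\bar Z'Z'']\right).
\end{equation}
For $d=km$, let $\bb=(b_1,\dots,b_d)$ with
$b_i=\lceil in/m\rceil-\lceil(i-1)n/m\rceil$, and set
\begin{equation}\label{eq: Dk}
\sD_k\coloneqq\sD\!\left(z^{-\bb}\,
\frac{\prod_{i<j}(1-z_j/z_i)\prod_{i+1<j}(1-qt\,z_j/z_i)}
{\prod_{i<j}(1-q\,z_j/z_i)(1-t\,z_j/z_i)}\right).
\end{equation}

\begin{thm}[{\cite[Proposition~6.7]{Neg14}, \cite[Sections~3.5--3.6]{BHMPS23}}]
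\label{thm: Negut}
For every composition $\beta=(\beta_1,\dots,\beta_\ell)$,
\[
\omega\!\left(e_\beta[-MX^{m,n}]\cdot1\right)=\sD_{\beta_1}\cdots\sD_{\beta_\ell}\,1.
\]
\end{thm}

In the notation of~\cite{BHMPS23}, the element $e_k[-MX^{m,n}]$ is represented in
the shuffle algebra by $x^{\bb}/\prod_i(1-qt\,x_i/x_{i+1})$, and products
correspond to concatenation. The action on $1$ is the polynomial part given in
\cite[Proposition~3.5.2]{BHMPS23}, which is written as a constant term in
\cite[Section~2.3]{BHMPS23}. Setting $x_i=z_i^{-1}$ and
using~\eqref{eq: D product} gives the form stated above.

\subsection{The affine Hecke algebra}

Put $u=q^{-1}$. Let $\cR=\cR_d=\mathbb Q(q)[z_1^{\pm1},\dots,z_d^{\pm1}]$, and let
$\cR^+$ be its subring of polynomials. For $i\in[d-1]$, define
\[
T_i=1-(uz_i-z_{i+1})\,\partial_i,\qquad
\partial_i g=\frac{g-s_ig}{z_i-z_{i+1}}.
\]
These are the Demazure--Lusztig operators. They fix $1$, commute with
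multiplication by $s_i$-invariant functions, and satisfy the braid relations and
\[
(T_i-1)(T_i+u)=0,\qquad T_i\,\hat z_{i+1}\,T_i=\hat z_i,
\qquad\text{where }\hat z_i\coloneqq q^{i-1}z_i.
\]
They generate the finite Hecke algebra $\cH_d$, with its usual basis $T_v$ for
$v\in S_d$. Let $c_j=s_1s_2\cdots s_{j-1}$ and $c=c_d$, so that
$c(i)\equiv i+1\pmod d$. The \emph{rotation}
\[
\rho=\rho_d\coloneqq z_1T_1^{-1}\cdots T_{d-1}^{-1}
\]
satisfies $\rho T_i=T_{i+1}\rho$ for $i\le d-2$, by the braid relations.

\begin{lem}\label{lem: winding}
For $v\in S_d$ and $r\ge0$, we have $\rho^rT_v=T_{c^rv}\,\hat z^\lambda$, where
$\lambda_i=\lfloor(v(i)-1+r)/d\rfloor$. In particular,
$\rho^d=\hat z_1\cdots\hat z_d$ commutes with $\cH_d$.
\end{lem}

\begin{proof}
By iteration, it suffices to treat $r=1$. Put $i=v^{-1}(d)$ and write
$v=v_0s_{d-1}\cdots s_i$ with $v_0(d)=d$. Then $cv=v_1s_1\cdots s_{i-1}$, where
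$v_1=cv_0c^{-1}$ fixes $1$. Lengths add in both factorizations, so
\[
\rho T_v=T_{v_1}\,\rho\,T_{d-1}\cdots T_i
=T_{v_1}z_1T_1^{-1}\cdots T_{i-1}^{-1}
=T_{v_1}T_1\cdots T_{i-1}\hat z_i=T_{cv}\hat z_i.\qedhere
\]
\end{proof}

Given $\eta\in\ZZ^d$, let $\nu$ be its weakly increasing rearrangement, and
choose $v\in S_d$ with $\eta_{v(i)}=\nu_i$ for all $i$. Define
\[
F_\eta\coloneqq T_v(\hat z^\nu)\in\cR.
\]
This does not depend on $v$, since $T_i$ fixes $\hat z^\nu$ when
$\nu_i=\nu_{i+1}$. We picture $\eta$ on an abacus with $d$ runners. The bead on
runner $i$ has \emph{height} $\eta_i$ and \emph{level} $d\eta_i+i-1$. A
\emph{jump} moves a bead from level $p$ to level $p+d$.

Let $Q$ be the operator on $\cR^+$ that sets $z_1=0$. It commutes with
$T_2,\dots,T_{d-1}$. Since $T_ig$ and $s_ig$ agree at $z_i=0$, we have
\begin{equation}\label{eq: QTc}
QT_c\,g=g(z_2,\dots,z_d,0)\qquad(g\in\cR^+).
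\end{equation}

\begin{lem}\label{lem: basis}
The following statements hold.
\begin{enumerate}
\item If $\eta_i\le\eta_{i+1}$, then $T_iF_\eta=F_{s_i\eta}$. Moreover,
$\rho F_\eta=F_{(\eta_d+1,\eta_1,\dots,\eta_{d-1})}$; that is, $\rho$ adds $1$ to
every level.
\item The $F_\eta$ form a basis of $\cR$. Those with $\eta\in\ZZ_{\ge0}^d$ form a
basis of $\cR^+$ and satisfy $QF_\eta=\chi(\eta_1=0)F_\eta$.
\item Let $J_p$ be the operator that makes the bead at level $p$ jump and
multiplies by $u^{j}$, where $j$ is the number of beads at levels less than $p$.
If there is no bead at level $p$, let $J_pF_\eta=0$. Then
\[
\prod_{i=1}^d(1+xz_i)=\cdots(1+xJ_{p-1})(1+xJ_p)(1+xJ_{p+1})\cdots.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\eta_i\le\eta_{i+1}$, we may choose $v$ with $v^{-1}(i)<v^{-1}(i+1)$, and
then $T_iT_v=T_{s_iv}$. For the second claim, choose $v$ so that $i=v^{-1}(d)$ is
the last index with $\nu_i=\eta_d$. Then $\rho F_\eta=T_{cv}(\hat z_i\hat z^\nu)$
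by Lemma~\ref{lem: winding}, and the new exponent is still weakly increasing.

(2) For $\eta\in\ZZ_{\ge0}^d$, the element $F_\eta$ is a homogeneous polynomial
of degree $|\eta|=\sum_i\eta_i$. By (1), the span of these elements is stable
under $T_i^{\pm1}$ and $\rho$, hence under every $z_i$. It contains $1$, so it is
$\cR^+$, and a dimension count in each degree shows that we have a basis.
Multiplying by powers of $\rho^{-d}$ gives the claim for $\cR$. If $\eta_1=0$, we
may take $v(1)=1$, so $F_\eta$ does not involve $z_1$. If $\eta_1>0$, then
$F_\eta\in\rho\cR^+=z_1\cR^+$.

(3) Choose $v$ of minimal length, so that the $j$-th lowest bead is on runner
$v(j)$. Writing $1_I$ for the indicator vector of $I$, we have
\[
\prod_i(1+xz_i)\,F_\eta
=\sum_{I\subseteq[d]}x^{|I|}u^{\sum_{j\in I}(j-1)}\,T_v(\hat z^{\nu+1_I}).
\]
Let $\nu'$ be the weakly increasing rearrangement of $\nu+1_I$. Since
$T_i(\hat z_{i+1}g)=\hat z_ig$ for $s_i$-invariant $g$, we have
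$\hat z^{\nu+1_I}=T_{v'}(\hat z^{\nu'})$, where $v'$ is the shortest permutation
carrying $\nu'$ to $\nu+1_I$. This permutation stabilizes $\nu$, so
$T_vT_{v'}=T_{vv'}$ and $T_v(\hat z^{\nu+1_I})=F_{\eta+1_{v(I)}}$. The product of
the $1+xJ_p$ gives the same sum. Indeed, it moves higher beads first, so the
$j$-th lowest bead has $j-1$ beads below it when it jumps.
\end{proof}

For $I\subseteq[d-1]$, let $S_I$ be the subgroup generated by the $s_i$ with
$i\in I$. The \emph{antisymmetrizer} $\epsilon_I$ is the idempotent multiple of
$\sum_{v\in S_I}(-1)^{\ell(v)}T_v$. It satisfies
$T_i\epsilon_I=\epsilon_IT_i=-u\epsilon_I$ for $i\in I$. Call $\eta$
\emph{$I$-strict} if $\eta_i<\eta_{i+1}$ for all $i\in I$. By
Lemma~\ref{lem: basis}(1), we have $\epsilon_IF_{s_i\eta}=-u\epsilon_IF_\eta$
whenever $i\in I$ and $\eta_i\le\eta_{i+1}$. Also, for $I$-strict $\eta$, the
element $\epsilon_IF_\eta$ is nonzero and supported on the $S_I$-orbit of $\eta$.
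Hence
\begin{equation}\label{eq: strict basis}
\{\epsilon_IF_\eta:\eta\text{ is $I$-strict}\}\text{ is a basis of }\epsilon_I\cR,
\qquad
\epsilon_IF_\eta=0\ \text{ if $\eta_i=\eta_{i+1}$ for some $i\in I$}.
\end{equation}

\section{Cyclic parking functions}\label{Sec: cPF}

From now on, $d=km$ unless stated otherwise.

\subsection{Cyclic parking functions and cyclic chromatic symmetric functions}

We restate the definitions of~\cite{KO26b}, with each path extended periodically.
The pair $(\xi_\ell,a_\ell)\in\ZZ\times\ZZ_{>0}$ stands for the north step from
$(\xi_\ell,\ell-1)$ to $(\xi_\ell,\ell)$ with label $a_\ell$. We order such pairs
lexicographically. (This is the relation ``can be weakly extended''
of~\cite{KO26b}, and it is opposite to the order used there within a row.) A
\emph{weak cyclic parking function} is a sequence $\tau_\ell=(\xi_\ell,a_\ell)$,
$\ell\in\ZZ$, such that
\[
\tau_\ell\le\tau_{\ell+1},\qquad
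\tau_{\ell+n}=\tau_\ell+(m,0),\qquad
n\xi_\ell\le m(\ell-1).
\]
Joining its north steps by east steps gives a path weakly above the line $my=nx$.
Let $\cPF^k_{m,n}$ be the set of $k$-tuples
$\taub=(\tau^{(1)},\dots,\tau^{(k)})$. We draw $\tau^{(r)}$ in the $r$-th of $k$
\emph{sheets}. Points, cells, steps and vertical lines are always counted modulo
translation by $(m,n)$.

The \emph{level} of the point $(x,y)$ in sheet $r$ is $k(my-nx)+r-1$. Since $m$
and $n$ are coprime, the level is a bijection from lattice points to $\ZZ$, and it
takes vertical lines to residue classes modulo $d$. The \emph{content} of a cell
is the level of its southeast corner. A north step has the content of the cell to
its left, which is the level of its starting point. An east step has the content
of the cell below it, which is the level of its endpoint minus $d$.

Let $X_{\taub}$ be the product of the $x_a$ over the labels $a$ of all $kn$ north
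steps, and let $\cPF^k_{m,n}(\lambda)$ be the set of tuples with
$X_{\taub}=x^\lambda$. The statistics are as follows.
\begin{itemize}
\item $\area(\taub)$ counts the cells of nonnegative content below the paths.
\item $\pdinv(\taub)$ counts the pairs consisting of a north step and an east
step of larger content.
\item $\ldinv(\taub)$ counts the pairs of north steps with contents $p,p'$ and
labels $a,a'$ such that $p<p'<p+d$ and $a>a'$.
\item $\stat(\taub)=C_k-\inv(\taub)$, where we abbreviate $\inv=\pdinv+\ldinv$
and set
\[
C_k=\frac{(km-1)(kn-1)+k-1}{2}=\sum_{i=1}^{d-1}\left\lfloor\frac{in}{m}\right\rfloor.
\]
\end{itemize}

A tuple $\pib$ is \emph{dominant} if $\pi^{(1)}_\ell\ge\dots\ge\pi^{(k)}_\ell$ for
all $\ell$. Sorting each row of a tuple $\taub$ preserves the defining
inequalities and gives a dominant tuple, the \emph{dominant rearrangement} of
$\taub$. For dominant $\pib$, set $\gamma(i,\ell)=\pi^{(k+1-i)}_\ell$, and define
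$\mm^\bullet=\mm^\bullet(\pib)$ by
\[
\mm^{(\ell)}_j=\max\{i:\gamma(i,\ell)\le\gamma(j,\ell+1)\}.
\]
Let $[\alpha'(\pib)]_q!$ be the product of the factors $[r]_q!$, where $r$ runs
over the multiplicities of the labeled steps in the rows $\ell\in[n]$.

A \emph{loop decomposition} of $\mm^\bullet$ is a tuple $L=(L_1,\dots,L_k)$ of
maps $\ZZ/n\ZZ\to[k]$ such that, for each $\ell$, the map $i\mapsto L_i(\ell)$ is
a bijection and $L_i(\ell)\le\mm^{(\ell)}_{L_i(\ell+1)}$ for all $i$. Write
$L_i\prec L_j$ if $L_i(\ell)>\mm^{(\ell)}_{L_j(\ell+1)}$ for all $\ell$. We call
$L$ \emph{$\mu$-suitable} if $L_i\nprec L_{i+1}$ for all $i\in\Set(\mu)^c$. The
\emph{cyclic chromatic symmetric function} is
\[
\Xi_{\mm^\bullet}[Y;q]=\sum_{\mu\vdash k}m_\mu[Y]
\sum_{L\ \mu\text{-suitable}}q^{\asc(L)},\qquad
\asc(L)=\sum_{\ell\in[n]}\sum_{i<j}
\chi\!\left(L_i(\ell)<L_j(\ell)\le\mm^{(\ell)}_{L_i(\ell+1)}\right).
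\]
This defines every term of~\eqref{eq: F}.

\subsection{Reduction to chains}

Write $\tau\prec\tau'$ if $\tau_\ell>\tau'_{\ell+1}$ for all $\ell$. For
$\beta\models k$, call $\taub$ a \emph{$\beta$-chain} if
$\tau^{(r)}\prec\tau^{(r+1)}$ for all $r\in\Set(\beta)^c$. Set
\[
\mathcal C_\beta\coloneqq\sum_{\beta\text{-chains }\taub}
t^{\area(\taub)}q^{\stat(\taub)}X_{\taub},
\qquad
\pos(\taub)\coloneqq\sum_{\ell\in[n]}\sum_{i<j}
\chi\!\left(\tau^{(i)}_\ell<\tau^{(j)}_\ell\le\tau^{(i)}_{\ell+1}\right).
\]

\begin{lem}\label{lem: stat}
Let $\taub\in\cPF^k_{m,n}$.
\begin{enumerate}
\item $\inv(\taub)$ counts the pairs consisting of a north step, with content $p$
and label $a$, and a point $(x,y)$ in some sheet $r$, such that the level of the
point is strictly between $p$ and $p+d$ and $\tau^{(r)}_{y+1}<(x,a)$.
\item If $\pib$ is the dominant rearrangement of $\taub$, then
$\stat(\taub)=\stat(\pib)+\pos(\taub)$.
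\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix the north step. The east step ending on its own vertical line has content
less than $p$. Every other vertical line contains exactly one point $(x,y)$ with
level in the given range. The step $\tau^{(r)}_{y+1}$ lies to the left of this
line exactly when the east step ending on the line has content greater than $p$.
These cases give $\pdinv$. The cases in which $\tau^{(r)}_{y+1}$ lies on the line
and has a label less than $a$ give $\ldinv$.

(2) Let the north step in (1) be $\tau^{(i)}_\ell=(\xi,a)$, and put
$e=m(\ell-1)-n\xi$. The points with level in the given range are those with
$e<my-nx<e+m$ in all sheets, the point $(\xi,\ell-1)$ in the sheets after $i$,
and the point $(\xi,\ell)$ in the sheets before $i$. The total contribution of
points of the first kind is unchanged when the rows are permuted among the
sheets. The other two kinds contribute
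\[
\sum_{\ell\in[n]}\sum_{i<j}
\left(\chi\bigl(\tau^{(j)}_\ell<\tau^{(i)}_\ell\bigr)
+\chi\bigl(\tau^{(i)}_{\ell+1}<\tau^{(j)}_\ell\bigr)\right).
\]
Adding $\pos(\taub)$ turns this into
$\sum_\ell\sum_{i<j}\chi(\tau^{(i)}_\ell\ne\tau^{(j)}_\ell)$. Hence $\inv+\pos$
takes the same value on $\taub$ and $\pib$, and $\pos(\pib)=0$.
\end{proof}

\begin{proposition}\label{prop: reduction}
For $\lambda\vdash kn$ and $\mu\vdash k$, the coefficient of
$m_\lambda[X]\,m_\mu[Y/(1-q)]$ in $\mathcal F_{km,kn}$ equals the coefficient of
$x^\lambda$ in
\[
\sum_{\substack{\beta\models k\\ \Set(\beta)\supseteq\Set(\mu)}}
(-1)^{k-\ell(\beta)}\,\mathcal C_\beta.
\]
\end{proposition}

\begin{proof}
Fix a dominant $\pib$. A loop decomposition $L$ gives a tuple
$\tau^{(i)}_\ell=\gamma(L_i(\ell),\ell)$ with dominant rearrangement $\pib$, and
every such tuple arises. Moreover, $L_i\prec L_j$ if and only if
$\tau^{(i)}\prec\tau^{(j)}$. To recover $L$ from $\taub$, one chooses
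independently an ordering of each set of equal steps in a row. Pairs of unequal
steps contribute $\pos(\taub)$ to $\asc(L)$. A pair with $i<j$ and
$\tau^{(i)}_\ell=\tau^{(j)}_\ell$ contributes exactly when $L_i(\ell)<L_j(\ell)$.
So the sum of $q^{\asc(L)}$ over all $L$ giving $\taub$ is
$q^{\pos(\taub)}[\alpha'(\pib)]_q!$.

The tuples $\taub$ and $\pib$ have the same area and labels. By
Lemma~\ref{lem: stat}(2), the coefficient in question is therefore the sum of
$t^{\area(\taub)}q^{\stat(\taub)}$ over all $\taub\in\cPF^k_{m,n}(\lambda)$ with
$\tau^{(r)}\nprec\tau^{(r+1)}$ for every $r\in\Set(\mu)^c$.
Inclusion--exclusion finishes the proof.
\end{proof}

\section{Trace operators}\label{Sec: trace}

In this section, we identify the trace~\eqref{eq: the trace} with the left side
of~\eqref{eq: chain formula}; see Corollary~\ref{cor: algebraic side}.

\subsection{A constant term formula}

In this subsection $d$ is arbitrary. Define $\Pi F_\eta=t^{|\eta|}F_\eta$ for
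$\eta\in\ZZ_{\ge0}^d$, and $\Pi F_\eta=0$ otherwise. By Lemma~\ref{lem: basis},
$\Pi$ commutes with $\cH_d$. Each power of $t$ in $\Pi$ has a coefficient of
finite rank, so traces of products involving $\Pi$ are defined and cyclically
invariant. Set
\[
K(w,z)=\frac{\prod_{i<j}(1-qt\,z_j/w_i)}{\prod_{i\le j}(1-t\,z_j/w_i)},
\qquad
\Delta(w)=\prod_{i<j}\frac{1-w_j/w_i}{1-q\,w_j/w_i}.
\]

\begin{lem}\label{lem: Cauchy}
For $g\in\cR$, we have $(\Pi g)(z)=\CT_w\left(K(w,z)\Delta(w)g(w)\right)$.
\end{lem}

\begin{proof}
Denote the right side by $\Pi'g$. First let $g$ be a polynomial. As a function of
$w_d$, the product $K\Delta g$ is $(1-tz_d/w_d)^{-1}$ times a power series. Taking
the constant term in $w_d$ thus substitutes $w_d=tz_d$ in that power series, after
which the factors of $\Delta$ and $K$ involving $z_d$ cancel. Repeating this for
$w_{d-1},\dots,w_1$ gives $\Pi'g=g(tz)=\Pi g$.

It remains to show that $\Pi'$ kills $F_\eta=T_v(\hat z^\nu)$ when $\nu_1<0$. It
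kills $\hat z^\nu$, since $K\Delta w^\nu$ contains only negative powers of $w_1$.
So it suffices to show that $\Pi'$ commutes with
$B=q(1-T_i)=(z_i-qz_{i+1})\partial_i$. Write
\[
\Delta=\Delta'\,\frac{w_i-w_{i+1}}{w_i-qw_{i+1}},\qquad
K=K'\phi,\qquad \phi=(1-qt\,z_{i+1}/w_i)(1-t\,z_i/w_{i+1}).
\]
Then $\Delta'$ and $K'$ are symmetric in $w_i,w_{i+1}$, and $K'$ is also symmetric
in $z_i,z_{i+1}$. With $s_i$ acting on $w$ and $B\phi$ computed in $z$, we get
\[
\Pi'Bg=\CT_w\bigl(K\Delta'(g-s_ig)\bigr)=\CT_w\bigl(K'\Delta'(\phi-s_i\phi)\,g\bigr),
\qquad
B\,\Pi'g=\CT_w\bigl(K'\Delta\,(B\phi)\,g\bigr).
\]
These agree because
\[
\phi-s_i\phi=t(z_i-qz_{i+1})(w_i^{-1}-w_{i+1}^{-1})
=\frac{w_i-w_{i+1}}{w_i-qw_{i+1}}\,B\phi.\qedhere
\]
\end{proof}

\begin{definition}
For a homogeneous linear map $A\colon\cR_d^+\to\cR_d$, define an operator
$\Psi(A)$ on $\Lambda$ by
\[
\Psi(A)\,g\coloneqq\tr\left(\Omega[XZ]\,g[X-M\bar Z]\;A\,\Pi\right),
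\]
where the first two factors act on $\cR_d$ by multiplication.
\end{definition}

These two factors are symmetric in $z$, so they commute with $\cH_d$, as does
$\Pi$. Therefore
\begin{equation}\label{eq: cyclic}
\Psi(hA)=\Psi(Ah)\qquad(h\in\cH_d).
\end{equation}

\begin{lem}\label{lem: Psi}
The following statements hold.
\begin{enumerate}
\item Split the variables into an initial segment $z'$ and a final segment $z''$.
If $A'$ acts on $z'$, and $A''$ acts on $z''$ and commutes with symmetric
polynomials in $z''$, then $\Psi(A'\otimes A'')=\Psi(A')\Psi(A'')$.
\item For $d=km$, we have $\Psi(z^{-\bb}QT_c)=\sD_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding $K$ in monomials of $z$, Lemma~\ref{lem: Cauchy} writes $\Pi$ as a sum
of operators of rank one. Taking traces term by term gives
\[
\Psi(A)=\sD(\kappa_A),\qquad
\kappa_A=\Delta(z)\cdot\bigl(A\,K(w,z)\bigr)\big|_{w=z},
\]
where $A$ acts on $z$. For (1), note that
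\[
K(w,z)=K(w',z')K(w'',z'')\,\Omega[t(1-q)\bar W'Z''],\qquad
\Delta(z)=\Delta(z')\Delta(z'')\,\Omega[(q-1)\bar Z'Z''],
\]
where $\bar W'$ is the sum of the inverses of the variables $w'$. The last factor
of $K$ is independent of $z'$ and symmetric in $z''$, so it commutes with
$A'\otimes A''$. Hence
$\kappa_{A'\otimes A''}=\kappa_{A'}\kappa_{A''}\Omega[-M\bar Z'Z'']$, and
\eqref{eq: D product} applies. For (2), equation~\eqref{eq: QTc} gives
$\kappa_A=z^{-\bb}\Delta(z)K(z,(z_2,\dots,z_d,0))$, which is the series
in~\eqref{eq: Dk}.
\end{proof}

\subsection{Powers of the rotation}

Let $d=km$, and divide $[d]$ into $m$ consecutive \emph{blocks} of size $k$,
numbered $0,\dots,m-1$. We regard $\cH_k$ as the subalgebra of $\cH_d$ generated
by $T_1,\dots,T_{k-1}$. For $h\in\cH_k$, the element
$h^{(s)}=\rho^{ks}h\rho^{-ks}$ depends only on $s$ modulo $m$, and it is the copy
of $h$ in block $s$. For a degree-preserving endomorphism $B$ of $\cR^+$, set
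\[
\Theta_k(B)\coloneqq\Psi(\Gamma_kB),\qquad \Gamma_k\coloneqq q^{C_k}\rho^{-kn}.
\]

\begin{lem}\label{lem: Theta}
The following statements hold.
\begin{enumerate}
\item If $h\in\cH_k$ and $B$ commutes with $h^{(1)},\dots,h^{(m-1)}$, then
$\Theta_k(Bh^{(s)})=\Theta_k(hB)$ for all $s$.
\item Let $k=a+b$ with $a,b\ge1$. Let $B$ be a polynomial in
$Q,T_1,\dots,T_{a-1}$, let $h\in\cH_b$, and let $\tilde h$ be obtained from $h$ by
$T_i\mapsto T_{a+i}$. Then $\Theta_k(B\tilde h)=\Theta_a(B)\Theta_b(h)$.
\item $\Theta_k(QT_{c_k})=\sD_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $h^{(s)}\Gamma_k=\Gamma_kh^{(s+n)}$, so \eqref{eq: cyclic} gives
$\Theta_k(Bh^{(s)})=\Theta_k(h^{(s+n)}B)$. If $s+n\not\equiv0\pmod m$, commute
$h^{(s+n)}$ past $B$ and repeat. Since $m$ and $n$ are coprime, we eventually
reach block $0$.

(2) Let $v\in S_d$ send the first $am$ indices increasingly to the first $a$
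places of the blocks, and the last $bm$ indices increasingly to the remaining
places. Then $c^kv=v\,(c_{am}^a\times c_{bm}^b)$, with lengths adding. Apply
Lemma~\ref{lem: winding} to $\rho^kT_v$, and also to $\rho_{am}^a$ and
$\rho_{bm}^b$ with the identity permutation. The same variables occur on both
sides, namely the last $a$ of the first segment and the last $b$ of the second.
Each of the latter $b$ carries an extra factor $q^{am}$ in rank $d$, so
\[
\rho^kT_v=q^{abm}\,T_v\,(\rho_{am}^a\otimes\rho_{bm}^b).
\]
Since $C_k=C_a+C_b+abmn$, it follows that
$T_v^{-1}\Gamma_kT_v=\Gamma_a\otimes\Gamma_b$. Next, $QT_v=T_vQ$ because
$v(1)=1$, and $T_iT_v=T_vT_j$ whenever $v(j)=i$ and $v(j+1)=i+1$. Thus
$T_v^{-1}B\tilde hT_v=B\otimes h$. Now use~\eqref{eq: cyclic} and
Lemma~\ref{lem: Psi}(1).

(3) Define $v\in S_d$ by
\[
v(i)=1+k\,\bigl((-in)\bmod m\bigr)+\lfloor(i-1)/m\rfloor,
\]
and let $\sigma=c^{kn}v$. The formula for $\sigma(i)$ is the same with $-in$
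replaced by $-(i-1)n$. As $v(i)$ lies in block $0$ exactly when $m\mid i$, we read
off that $c_kv=\sigma c$. Lengths add on the left because $v(d)=k$, and on the
right because $\sigma(1)=1$. Hence $T_{c_k}T_v=T_\sigma T_c$.

By Lemma~\ref{lem: winding}, $\rho^{kn}T_v=T_\sigma\hat z^\lambda$. Using
$(-in)\bmod m=m\lceil in/m\rceil-in$, we find
\[
\lambda_i=\left\lfloor\frac{((-in)\bmod m)+n}{m}\right\rfloor=b_i.
\]
Summation by parts gives
$\sum_i(i-1)b_i=\sum_{i=1}^{d-1}\lfloor in/m\rfloor=C_k$, so
$\hat z^{\bb}=q^{C_k}z^{\bb}$. Therefore
\[
T_{c_k}\Gamma_kT_\sigma=T_{c_k}T_v\,z^{-\bb}=T_\sigma T_c\,z^{-\bb}.
\]
Since $T_\sigma$ commutes with $Q$, equation~\eqref{eq: cyclic} and
Lemma~\ref{lem: Psi}(2) give
\[
\Theta_k(QT_{c_k})=\Psi(T_{c_k}\Gamma_kQ)=\Psi(T_cz^{-\bb}Q)
=\Psi(z^{-\bb}QT_c)=\sD_k.\qedhere
\]
\end{proof}

\subsection{A Newton-type recursion}

For $\beta\models k$, write $\epsilon_\beta\in\cH_k$ for the antisymmetrizer
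$\epsilon_{\Set(\beta)^c}$. Set $\sH_k=\Theta_k(\epsilon_{(k)})$ and $\sH_0=1$.

\begin{proposition}\label{prop: recursion}
For $k\ge1$, we have
$(1-t^k)\,\sH_k=\sum_{j=1}^k(-1)^{j-1}\sD_j\sH_{k-j}$.
\end{proposition}

\begin{proof}
Write $\Theta=\Theta_k$ and $\epsilon=\epsilon_{(k)}$. Let $\epsilon_{\ge j}$ be
the antisymmetrizer for $T_j,\dots,T_{k-1}$, which is $1$ for $j\ge k$. The coset
decomposition of the symmetric group gives
\begin{equation}\label{eq: coset}
[k-j+1]_u\,\epsilon_{\ge j}
=\epsilon_{\ge j+1}\sum_{i=j}^k(-1)^{i-j}\,T_jT_{j+1}\cdots T_{i-1}.
\end{equation}

Let $Q_+$ be the projection of $\cR^+$ that keeps the $F_\eta$ with
$\eta_1,\dots,\eta_k>0$ and kills the others. It commutes with $\cH_k$, and
$Q_+\Pi=t^k\rho^k\Pi\rho^{-k}$. By cyclicity of the trace and
Lemma~\ref{lem: Theta}(1),
\[
\Theta(\epsilon Q_+)=t^k\Theta(\rho^{-k}\epsilon\rho^k)=t^k\,\sH_k.
\]
We claim that $\epsilon(1-Q_+)=[k]_u\,\epsilon Q\epsilon$. Both sides are
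unchanged by right multiplication by $\epsilon$, so by~\eqref{eq: strict basis} it
suffices to test them on those $F_\eta\in\cR^+$ with $\eta_1<\dots<\eta_k$. The
left side gives $\chi(\eta_1=0)\epsilon F_\eta$. By~\eqref{eq: coset}, the right
side gives $\sum_i(-1)^{i-1}\epsilon QT_{c_i}F_\eta$. Here $T_{c_i}$ moves
$\eta_i$ to the first place, so $Q$ kills all terms with $i>1$. This proves the
claim.

Set $\mathsf B_j=[k-j+1]_u\,\Theta(QT_{c_j}\epsilon_{\ge j})$ for $j\in[k]$. The
claim and Lemma~\ref{lem: Theta}(1) show that $(1-t^k)\sH_k=\mathsf B_1$, and
Lemma~\ref{lem: Theta}(3) shows that $\mathsf B_k=\sD_k$. For $j<k$,
multiply~\eqref{eq: coset} on the right by $\epsilon_{\ge j+1}$ to get
\[
[k-j+1]_u\,\epsilon_{\ge j}
=\epsilon_{\ge j+1}\bigl(1-[k-j]_u\,T_j\bigr)\epsilon_{\ge j+1}.
\]
The idempotent $\epsilon_{\ge j+1}$ commutes with $QT_{c_j}$, and
$T_{c_j}T_j=T_{c_{j+1}}$. Thus the three parts of Lemma~\ref{lem: Theta} give
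\[
\mathsf B_j=\Theta(QT_{c_j}\epsilon_{\ge j+1})-\mathsf B_{j+1}
=\sD_j\sH_{k-j}-\mathsf B_{j+1}.
\]
Iterating from $j=1$ proves the proposition.
\end{proof}

\begin{corollary}\label{cor: algebraic side}
Put $U=(q-1)X^{m,n}$. For every $\beta\models k$, we have
$\Theta_k(\epsilon_\beta)\,1=\omega\left(h_\beta[U]\cdot1\right)$.
\end{corollary}

\begin{proof}
Since $(1-t)U=-MX^{m,n}$, expanding $t^kh_k[U]=h_k[U-(1-t)U]$ gives
\[
(1-t^k)\,h_k[U]=\sum_{j=1}^k(-1)^{j-1}e_j[-MX^{m,n}]\,h_{k-j}[U].
\]
This is the recursion of Proposition~\ref{prop: recursion}. Solving it expresses
$\sH_k$ as a noncommutative polynomial in the $\sD_j$, and $h_k[U]$ as the same
polynomial in the $e_j[-MX^{m,n}]$. By Lemma~\ref{lem: Theta}(2),
$\Theta_k(\epsilon_\beta)=\sH_{\beta_1}\cdots\sH_{\beta_\ell}$. The result follows
from Theorem~\ref{thm: Negut}.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{Sec: proof}

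We now compute the same trace in the basis $F_\eta$.

\begin{proposition}\label{prop: combinatorial side}
For every $\beta\models k$, we have $\Theta_k(\epsilon_\beta)\,1=\mathcal C_\beta$.
\end{proposition}

\begin{proof}
Let $I=\{sk+r:0\le s<m,\ r\in\Set(\beta)^c\}$, and say \emph{strict} for
$I$-strict. The idempotent
$\ee=\epsilon_I=\epsilon_\beta^{(0)}\cdots\epsilon_\beta^{(m-1)}$ commutes with
$\rho^k$, $\Pi$ and $\Omega[XZ]$. Lemma~\ref{lem: Theta}(1) lets us move its
factors one at a time into block $0$, so $\Theta_k(\ee)=\Theta_k(\epsilon_\beta)$.
Therefore
\begin{equation}\label{eq: restricted trace}
\Theta_k(\epsilon_\beta)\,1
=q^{C_k}\tr_{\ee\cR}\left(\rho^{-kn}\,\Omega[XZ]\,\Pi\right).
\end{equation}
We use the basis $\ee F_\eta$, with $\eta$ strict, from~\eqref{eq: strict basis}.

Let $\bar J_p$ act on this basis as $J_p$ does, except that it gives zero if the
resulting configuration is not strict. On $\ee\cR$, Lemma~\ref{lem: basis}(3)
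holds with $\bar J_p$ in place of $J_p$. Indeed, a jump destroys strictness only
by reaching the height of the bead on the next runner. That bead has already had
its turn, since higher beads move first. So the two heights remain equal, and
$\ee$ kills the term. Replacing $x$ by $-x$ and inverting, we obtain
\[
\Omega[xZ]=\cdots(1-x\bar J_{p+1})^{-1}(1-x\bar J_p)^{-1}(1-x\bar J_{p-1})^{-1}\cdots
\qquad\text{on }\ee\cR.
\]
Write $\Omega[XZ]=\cdots\Omega[x_2Z]\,\Omega[x_1Z]$, and give the label $a$ to the
jumps coming from $\Omega[x_aZ]$. The trace in~\eqref{eq: restricted trace} is
then a sum over sequences of labeled jumps with the following properties.
\begin{enumerate}
\item[(a)] The jumps lead from a set of levels $S\subseteq\ZZ_{\ge0}$ to the set
$S+kn$.
\item[(b)] They are made in lexicographic order of (label, starting level).
\item[(c)] Every configuration that occurs is strict.
\end{enumerate}
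The weight of a sequence is $t^{\sum_{p\in S}\lfloor p/d\rfloor}$ times a factor
$x_au^j$ for each jump, where $a$ is its label and $j$ is the number of beads
below it.

Identify levels with lattice points as in Section~\ref{Sec: cPF}. The runners
become the vertical lines, with runner $sk+r$ in sheet $r$, and a jump becomes a
labeled north step. An east step lowers the level by $kn$. So (a) says that the
vertical runs traced by the beads, joined by east steps, form one periodic path
in each sheet, weakly above $my=nx$. By (b), the labels increase weakly along each
run, and the labeled steps determine the order of the jumps. Thus sequences
satisfying (a) and (b) correspond bijectively to tuples $\taub\in\cPF^k_{m,n}$.
The set $S$ consists of the endpoints of the east steps, so
$\sum_{p\in S}\lfloor p/d\rfloor=\area(\taub)$.

It remains to interpret (c) and the power of $u$. For both we use the following
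observation:
\begin{quote}
$(*)$ At any moment, the bead on the line $x$ in sheet $r$ has ordinate at least
$\ell$ if and only if the step $\tau^{(r)}_\ell$ lies to the left of this line, or
lies on it and has already been made.
\end{quote}

Condition (c) says that, for $r\in\Set(\beta)^c$, the bead on each line in sheet
$r+1$ always has a larger ordinate than the bead on the same line in sheet $r$.
By $(*)$, this holds if and only if, for every $\ell$, the step
$\tau^{(r+1)}_{\ell+1}$ either lies to the left of $\tau^{(r)}_\ell$, or lies on
the same line and is made earlier. In the second case it has the larger content,
so it is made earlier exactly when its label is smaller. Hence (c) is equivalent
to $\tau^{(r+1)}_{\ell+1}<\tau^{(r)}_\ell$ for all such $r$ and all $\ell$. That
is, $\taub$ is a $\beta$-chain.

Finally, consider a jump from level $p$ with label $a$. Let $j$ be the number of
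beads below level $p$, and let $j'$ be the number above level $p+d$, at that
moment. Take a point $(x,y)$ in sheet $r$ with level strictly between $p$ and
$p+d$. By $(*)$ and (b), the bead on its line is above level $p+d$ exactly when
$\tau^{(r)}_{y+1}<(x,a)$. So the numbers $j'$ add up to $\inv(\taub)$, by
Lemma~\ref{lem: stat}(1). On the other hand, the jump changes the quantity
\[
\sum_{\text{bead levels }p_1<p_2}\left\lfloor\frac{p_2-p_1}{d}\right\rfloor
\]
by $j-j'$, and this quantity takes the same value on $S$ and $S+kn$. Hence the
numbers $j$ also add up to $\inv(\taub)$. The contribution of $\taub$
to~\eqref{eq: restricted trace} is therefore
$t^{\area(\taub)}q^{C_k-\inv(\taub)}X_{\taub}$, as required.
\end{proof}

\begin{example}
Let $(m,n,k)=(3,2,2)$, so that $d=6$ and $C_2=8$. Take the pair from
\cite[Section~3]{KO26b} whose first two steps are $(0,1),(1,3)$ in sheet $1$ and
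$(-2,2),(0,1)$ in sheet $2$. Then $S=\{0,2,4,7,9,11\}$, and the jumps are
\[
0\to6,\qquad 7\to13,\qquad 9\to15,\qquad 2\to8,
\]
with labels $1,1,2,3$. They end at $S+4$. The values of $j$ are $0,3,3,0$, and
those of $j'$ are $3,0,0,3$. Both add up to $\pdinv+\ldinv=5+1$, and the weight is
$t^3q^2x_1^2x_2x_3$. After the first jump, the beads at levels $6$ and $7$ have
the same height, so this pair is not a $(2)$-chain.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Corollary~\ref{cor: algebraic side} and Proposition~\ref{prop: combinatorial side}
give $\omega(h_\beta[U]\cdot1)=\mathcal C_\beta$, which
is~\eqref{eq: chain formula}. Since $-X^{m,n}=U/(1-q)$, the dual Cauchy identity
and the expansion of $e_\mu$ in complete homogeneous functions give
\[
e_k[-X^{m,n}Y]=\sum_{\mu\vdash k}e_\mu[U]\,m_\mu\!\left[\frac{Y}{1-q}\right]
=\sum_{\mu\vdash k}m_\mu\!\left[\frac{Y}{1-q}\right]
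\sum_{\substack{\beta\models k\\ \Set(\beta)\supseteq\Set(\mu)}}
(-1)^{k-\ell(\beta)}h_\beta[U].
\]
Act on $1$ and apply $\omega_X$. The result is symmetric in $X$, and by
Proposition~\ref{prop: reduction} it has the same coefficient of
$m_\lambda[X]\,m_\mu[Y/(1-q)]$ as $\mathcal F_{km,kn}$, for all $\lambda$ and
$\mu$.
\end{proof}

\begin{thebibliography}{BHMPS23}

\bibitem[BAHM26]{BAHM26}
P.~Boixeda Alvarez, T.~Hameister, and X.~Ma,
\emph{Affine Springer fibers, Cherednik algebra modules and Hilbert schemes:
torus link case}, arXiv:2611.14190.

\bibitem[BHMPS23]{BHMPS23}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H.~Seelinger,
\emph{A shuffle theorem for paths under any line},
Forum Math. Pi \textbf{11} (2023); arXiv:2102.07931.

\bibitem[BS12]{BS12}
I.~Burban and O.~Schiffmann,
\emph{On the Hall algebra of an elliptic curve, I},
Duke Math. J. \textbf{161} (2012).

\bibitem[CM21]{CM21}
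E.~Carlsson and A.~Mellit,
\emph{GKM spaces, and the signed positivity of the nabla operator},
arXiv:2110.07591.

\bibitem[CM25]{CM25}
E.~Carlsson and A.~Mellit,
\emph{A combinatorial formula for the nabla operator},
Compos. Math. (2025); arXiv:2012.01627.

\bibitem[GL23]{GL23}
P.~Galashin and T.~Lam,
\emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem[GMV17]{GMV17}
E.~Gorsky, M.~Mazin, and M.~Vazirani,
\emph{Rational Dyck paths in the non relatively prime case},
Electron. J. Combin. \textbf{24} (2017).

\bibitem[GN22]{GN22}
E.~Gorsky and A.~Negu\c{t},
\emph{The trace of the affine Hecke category}, arXiv:2201.07144.

\bibitem[GZJ21]{GZJ21}
A.~Garbali and P.~Zinn-Justin,
\emph{Shuffle algebras, lattice paths and the commuting scheme},
arXiv:2110.07155.

\bibitem[KMS95]{KMS95}
M.~Kashiwara, T.~Miwa, and E.~Stern,
\emph{Decomposition of $q$-deformed Fock spaces},
Selecta Math. (N.S.) \textbf{1} (1995).

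\bibitem[KO26a]{KO26a}
D.~Kim and J.~Oh,
\emph{Shuffle theorem for torus link homology}, arXiv:2602.06338.

\bibitem[KO26b]{KO26b}
D.~Kim and J.~Oh,
\emph{The elliptic Hall algebra and the combinatorics of affine Springer fibers},
arXiv:2611.14177.

\bibitem[Lam08]{Lam08}
T.~Lam, \emph{Ribbon Schur operators},
European J. Combin. \textbf{29} (2008).

\bibitem[Mel21]{Mel21}
A.~Mellit, \emph{Toric braids and $(m,n)$-parking functions},
Duke Math. J. \textbf{170} (2021).

\bibitem[MS17]{MS17}
H.~Morton and P.~Samuelson,
\emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra},
Duke Math. J. \textbf{166} (2017).

\bibitem[Neg14]{Neg14}
A.~Negu\c{t}, \emph{The shuffle algebra revisited},
Int. Math. Res. Not. IMRN (2014); arXiv:1209.3349.

\bibitem[SV13]{SV13}
O.~Schiffmann and E.~Vasserot,
\emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of
$\mathbb A^2$}, Duke Math. J. \textbf{162} (2013).

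\end{thebibliography}

\end{document}
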